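\documentclass[10pt]{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathscr D}
\def\E{\mathscr E}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\dom{\mathcal D}
\def\lone{\mathsf{L}^1}
\def\ltwo{\mathsf{L}^2}
\def\e{\mathrm{e}}
\def\de{\mathrm{d}}
\def\<{\langle}
\def\>{\rangle}
\def\ew{\tau_{\mathrm{EW}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{{\Large\textbf{Time delay in quantum waveguides by time reversal}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
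\maketitle

\begin{abstract}
Tiedra de Aldecoa proved that the symmetrized time delay in a waveguide coincides with the
Eisenbud-Wigner time delay, first under abstract hypotheses and then for potentials decaying
faster than $|x|^{-4}$. We give a short, self-contained proof of both theorems, under slightly
weaker hypotheses. Time reversal of the free motion turns the relevant time integral into an
integral over a bounded interval, where the limit of large regions is immediate. For short-range
potentials, one Fredholm equation then yields all the abstract hypotheses. No commutator method,
smooth perturbation theory or abstract stationary theory is used.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the time delay of a particle scattered in a straight waveguide. Our
purpose is to give an elementary proof of the theorems of \cite{Tie06}, which identify the time
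delay defined by sojourn times with the one defined by the energy derivative of the $S$-matrix.

We begin with the definitions. Let $\Sigma\subset\R^{d-1}$, $d\geq2$, be bounded, open and
connected, and write $(x',x)$ for the points of $\Omega:=\Sigma\times\R$. Let $H_0$ be the
Dirichlet Laplacian in $\H:=\ltwo(\Omega)$ and put $U_t:=\e^{-itH_0}$. Suppose that $H$ is a
selfadjoint operator in $\H$ for which the wave operators
$W^\pm:=\textrm{s-}\lim_{t\to\pm\infty}\e^{itH}U_t$ exist and have the same range. Then
$\e^{-itH}W^\pm=W^\pm U_t$, and the scattering operator $S:=(W^+)^*W^-$ is unitary, commutes with
$H_0$ and satisfies $W^+S=W^-$. If $F_r$ is multiplication by the characteristic function of
$\Omega_r:=\Sigma\times[-r,r]$, the free and the interacting sojourn times in $\Omega_r$ are
\begin{equation*}
T^0_r(\varphi):=\int_\R\de t\,\|F_rU_t\varphi\|^2,\qquad
T_r(\varphi):=\int_\R\de t\,\|F_r\e^{-itH}W^-\varphi\|^2.
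\end{equation*}
A collision can change the transverse mode of the particle, and hence its speed along the guide.
The difference $T_r(\varphi)-T_r^0(\varphi)$ is therefore not expected to converge as
$r\to\infty$. As in other multichannel problems \cite{Smi60,BO79,Mar81}, one uses instead the
symmetrized time delay
\begin{equation*}
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big[T^0_r(\varphi)+T^0_r(S\varphi)\big].
\end{equation*}
We say that $\tau_r(\varphi)$ exists if its three terms are finite.

Some notation is needed for the statements. Scalar products are antilinear in the first argument,
$\<x\>:=(1+x^2)^{1/2}$, and $\dom(H_0)$ carries the graph norm. We write $E^{H_0}$ for the spectral
measure of $H_0$ and $\sigma_{\rm p}(H)$ for the set of eigenvalues of $H$. The Dirichlet
eigenvalues of $\Sigma$, counted with multiplicity, are $\nu_1<\nu_2\leq\ldots$; they form the set
$\T$ of thresholds. In the spectral representation of $H_0$ (Section \ref{sec spectral}), a vector
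$\varphi$ becomes a function $\lambda\mapsto\varphi(\lambda)$ and $S$ acts through unitary matrices
$S(\lambda)$. The Eisenbud-Wigner operator $\ew$ acts through the matrices
$-iS(\lambda)^*S'(\lambda)$.

\begin{Definition}
For $s\geq0$, $\D_s$ is the set of $\varphi\in\H$ such that $\<x\>^s\varphi\in\H$ and
$E^{H_0}(\Delta)\varphi=\varphi$ for some compact set $\Delta\subset(\nu_1,\infty)\setminus\T$.
\end{Definition}

The abstract criterion is proved in Section \ref{sec general}.

\begin{Theorem}\label{thm abstract}
Assume that $W^\pm$ exist and have the same range. Let $s>3/2$, and let $\varphi\in\D_s$ satisfy
$S\varphi\in\D_s$ and
\begin{equation}\label{L1}
\int_{-\infty}^0\de t\,\|(W^--1)U_t\varphi\|+\int_0^\infty\de t\,\|(W^+-1)U_tS\varphi\|<\infty.
\end{equation}
Then $\tau_r(\varphi)$ exists for all $r>0$ and has a finite limit as $r\to\infty$. This limit
equals $\<\varphi,\ew\varphi\>$ whenever $S(\,\cdot\,)$ is strongly continuously differentiable on
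an open set $J\subset(\nu_1,\infty)$ with $E^{H_0}(J)\varphi=\varphi$.
\end{Theorem}

In Section \ref{sec short} we apply it to potentials.

\begin{Theorem}\label{thm short}
Let $V$ be a real measurable function on $\Omega$. Assume that, as operators from $\dom(H_0)$ to
$\H$, $V$ is compact and $\<x\>^\kappa V$ is bounded for some $\kappa>4$. Put $H:=H_0+V$ and
\begin{equation*}
\Lambda:=(\nu_1,\infty)\setminus(\sigma_{\rm p}(H)\cup\T),\qquad
\E:=\{\varphi\in\H:\varphi(\,\cdot\,)\text{ is $C^2$ with compact support in }\Lambda\}.
\end{equation*}
Then $W^\pm$ exist and have the same range, $\Lambda$ is open, $S(\,\cdot\,)$ is continuously
differentiable on $\Lambda$, and $\E$ is dense in $\H$. For every $\varphi\in\E$, $\tau_r(\varphi)$
exists for all $r>0$ and $\lim_{r\to\infty}\tau_r(\varphi)=\<\varphi,\ew\varphi\>$.
\end{Theorem}

\begin{Remark}
Theorem \ref{thm abstract} contains \cite[Thm.~1.2]{Tie06}. There $s=2$, the energies of $\varphi$
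must also avoid $\sigma_{\rm p}(H)$, the wave operators are complete, and $F_r$ is assumed to be
locally $H$-smooth. Theorem \ref{thm short} contains \cite[Thms.~1.3 and 3.11]{Tie06}. There
$\<x\>^\kappa V$ is bounded on the larger space $\ltwo(\Sigma)\otimes\H^2(\R)\supset\dom(H_0)$, and
the states are elements of $\E$ of class $C^3$. The auxiliary results of \cite{Tie06} on the
spectrum of $H$ and on asymptotic completeness are neither used nor reproved here.
\end{Remark}

The main step in Theorem \ref{thm abstract} is to compare, as $r\to\infty$, the times that a free
state spends in $\Omega_r$ in the future and in the past. In \cite{Tie06} this is done, following
\cite{AC87}, by factorizing the free propagator, rescaling time by $r$ and dominating a singular
difference quotient. Related formulas were later obtained for steplike potentials \cite{AJ07} and
for non-spherical regions \cite{GT07}. The general versions \cite{Tie09,RT09,RT10} rest on
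commutator expansions and are stated for smooth cutoffs. Our argument (Proposition \ref{prop free})
uses a symmetry in place of these estimates. In each sector of fixed transverse mode and parity, a
state is a superposition of time translates of one real function. For two such translates, future
and past cancel exactly outside a bounded interval that does not depend on $r$.

The closest earlier idea is due to Martin \cite{Mar76} (see also \cite[Sec.~7.2]{AJS}), who treated
scattering operators that are functions of $H_0$ by expanding them in the group $U_t$. In a
waveguide $S$ is in general not a function of $H_0$. We expand the states instead, and time reversal
supplies the cancellation. Time reversal also appears in \cite{GT07}, as an invariance property of
$\tau_r$. Note that Theorem \ref{thm abstract} assumes no symmetry of $H$.

For potentials, the hypotheses of the criterion are verified in \cite{Tie06} with Mourre theory,
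smooth operators, Kuroda's stationary theory, higher derivatives of the resolvent and propagation
estimates; see \cite{RT11} for a similar approach to cylindrical ends. We go back to the classical
Lippmann-Schwinger method \cite{Kur73,Agm75}, which is elementary here because the open channels are
one-dimensional. It gives the time decay of $V\e^{-itH}W^-\varphi$ directly, and both halves of
\eqref{L1} follow from that single estimate.

\section{Existence of time delay: the abstract case}\label{sec general}

\subsection{Preliminaries}

For a function $g$ on $\R$ with values in a Hilbert space $\K$, we set
$\widehat g(t):=\int_\R\de\lambda\,\e^{-it\lambda}g(\lambda)$. The Sobolev space $\H^s(\R;\K)$
consists of those $g$ for which $\<t\>^s\,\widehat g$ is square integrable, and
$\H^s(\R):=\H^s(\R;\C)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{moment}
\int_\R\de t\,\<t\>\,\|\widehat g(t)\|<\infty\qquad\text{if }g\in\H^s(\R;\K)\text{ with }s>3/2.
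\end{equation}

When $T_r^0(\varphi)$ is finite, we put
\begin{equation*}
I_r(\varphi):=\tfrac12\int_\R\de t\,\sgn(t)\,\|F_rU_t\varphi\|^2.
\end{equation*}
The following reduction to the free motion is standard \cite{AC87}. In this form, without a
smoothness hypothesis, the argument is that of \cite[Lemma~4.2]{RT10}.

\begin{Lemma}\label{lem reduction}
Assume that $W^\pm$ exist and have the same range, that \eqref{L1} holds, and that $T_r^0(\varphi)$
and $T_r^0(S\varphi)$ are finite for all $r$. Then $T_r(\varphi)$ is finite for all $r$, and
\begin{equation*}
\lim_{r\to\infty}\big[\tau_r(\varphi)-I_r(S\varphi)+I_r(\varphi)\big]=0.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $u(t):=\e^{-itH}W^-\varphi=W^-U_t\varphi=W^+U_tS\varphi$. Let $w(t):=U_t\varphi$ for $t<0$ and
$w(t):=U_tS\varphi$ for $t\geq0$. Since $\|u(t)\|=\|w(t)\|=\|\varphi\|$, the function
$\|F_ru(t)\|^2-\|F_rw(t)\|^2$ tends to $0$ pointwise as $r\to\infty$. Its modulus is at most
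$2\|\varphi\|\,\|u(t)-w(t)\|$, which is integrable by \eqref{L1}. Hence $T_r(\varphi)$ is finite.
The integral of this function is $\tau_r(\varphi)-I_r(S\varphi)+I_r(\varphi)$, and it tends to $0$
by dominated convergence.
\end{proof}

\subsection{Spectral decomposition in standing waves}\label{sec spectral}

Choose an orthonormal basis $\{\omega_\alpha\}$ of $\ltwo(\Sigma)$ made of real Dirichlet
eigenfunctions, with eigenvalues $\nu_\alpha$. Every $\varphi\in\H$ has an expansion
$\sum_\alpha\omega_\alpha(x')\varphi^\alpha(x)$, and $H_0$ acts on $\varphi^\alpha$ as
$-\de^2/\de x^2+\nu_\alpha$. For $\lambda>\nu_\alpha$, put $k_\alpha:=\sqrt{\lambda-\nu_\alpha}$ and
\begin{equation*}
e_{\alpha,0}(\lambda):=\frac{\omega_\alpha(x')\cos(k_\alpha x)}{\sqrt{2\pi k_\alpha}}\,,\qquad
e_{\alpha,1}(\lambda):=\frac{\omega_\alpha(x')\sin(k_\alpha x)}{\sqrt{2\pi k_\alpha}}\,.
\end{equation*}
We write $j$ for a pair $(\alpha,0)$ or $(\alpha,1)$, and set $\nu_j:=\nu_\alpha$. Let $\H_j$ be the
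subspace of functions $\omega_\alpha(x')f(x)$ with $f$ even, respectively odd. Then
$\H=\bigoplus_j\H_j$, and each $\H_j$ reduces both $H_0$ and $F_r$. By Plancherel's theorem for the
cosine and sine transforms, the formulas
\begin{equation}\label{transform}
\varphi_j(\lambda)=\int_\Omega e_j(\lambda)\,\varphi,\qquad
\varphi=\sum_j\int_{\nu_j}^\infty\de\lambda\,\varphi_j(\lambda)\,e_j(\lambda),
\end{equation}
understood in the $\ltwo$ sense, identify $\H_j$ unitarily with $\ltwo((\nu_j,\infty))$ and $H_0$
with multiplication by $\lambda$. We extend $\varphi_j$ to $\R$ by zero and write
$\varphi(\lambda):=(\varphi_j(\lambda))_{\nu_j<\lambda}$.

The representation in \cite{Tie06} is built on the travelling waves
$(4\pi k_\alpha)^{-1/2}\omega_\alpha\e^{\pm ik_\alpha x}$. It differs from ours by a unitary change
of basis that does not depend on $\lambda$. So the differentiability of $S(\,\cdot\,)$, the operator
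$\ew$ and the set $\E$ are the same in both representations.

\begin{Lemma}\label{lem components}
Let $\varphi\in\D_0$ and $s\geq0$. Then
\begin{enumerate}
\item[(a)] $T_r^0(\varphi)$ is finite for all $r>0$,
\item[(b)] $\varphi\in\D_s$ if and only if $\varphi_j\in\H^s(\R)$ for all $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Only finitely many $\varphi_j$ are nonzero, and each has compact support in $(\nu_j,\infty)$.

(a) At almost every point of $\Omega$, the function $t\mapsto U_t\varphi$ is the Fourier transform
of $\lambda\mapsto\sum_j\varphi_j(\lambda)e_j(\lambda)$. Hence
$T_r^0(\varphi)=2\pi\int\de\lambda\,\|\sum_j\varphi_j(\lambda)F_re_j(\lambda)\|^2$. This is finite
because $\|F_re_j(\lambda)\|$ is bounded on the support of $\varphi_j$.

(b) For $k>0$, the pair $(\varphi_{\alpha,0},\varphi_{\alpha,1})(\nu_\alpha+k^2)$ is the image of
$k^{-1/2}\big(\widehat{\varphi^\alpha}(k),\widehat{\varphi^\alpha}(-k)\big)$ under a constant
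invertible matrix, and it vanishes for $k$ outside a compact subset of $(0,\infty)$. For compactly
supported functions, membership in $\H^s$ is preserved by smooth multipliers and by diffeomorphisms.
So all $\varphi_j$ lie in $\H^s(\R)$ if and only if all $\widehat{\varphi^\alpha}$ do, that is, if
and only if $\<x\>^s\varphi\in\H$.
\end{proof}

\subsection{Existence theorem}

The next proposition is the heart of the proof.

\begin{Proposition}\label{prop free}
If $\varphi\in\D_s$ with $s>3/2$, then each $\varphi_j$ is continuously differentiable and
\begin{equation*}
\lim_{r\to\infty}I_r(\varphi)=-i\int\de\lambda\,\<\varphi(\lambda),\varphi'(\lambda)\>.
\end{equation*}
\end{Proposition}

\begin{proof}
(i) Both sides are finite sums over the sectors $\H_j$, so we may assume that $\varphi\in\H_j$. Let
$\xi\in\H_j\cap\D_0$ be the vector for which $\xi_j$ is the characteristic function of the support
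of $\varphi_j$. By \eqref{transform}, and since $e_j(\lambda)$ is real,
\begin{equation}\label{reversal}
\overline{U_t\xi}=U_{-t}\xi.
\end{equation}
By Lemma \ref{lem components}.(b), \eqref{moment} and Fourier inversion,
$\varphi_j(\lambda)=\int\de q\,f(q)\e^{-iq\lambda}$ with $\int\de q\,\<q\>|f(q)|<\infty$. Thus
$\varphi_j$ is continuously differentiable, $\varphi=\int\de q\,f(q)U_q\xi$, and
\begin{equation}\label{double}
I_r(\varphi)=\iint\de p\,\de q\,\overline{f(p)}f(q)\,G_r(p,q),\qquad
G_r(p,q):=\tfrac12\int_\R\de t\,\sgn(t)\,\<U_{t+p}\xi,F_rU_{t+q}\xi\>.
\end{equation}
Fubini's theorem applies because $\int\de t\,|\<U_{t+p}\xi,F_rU_{t+q}\xi\>|\leq T_r^0(\xi)<\infty$.

(ii) Fix $p,q$ and put $\sigma:=(p+q)/2$, $\delta:=(p-q)/2$. By \eqref{reversal},
\begin{equation*}
m_r(t):=\<U_{t+\delta}\xi,F_rU_{t-\delta}\xi\>=\int_{\Omega_r}(U_{-t-\delta}\xi)\,(U_{t-\delta}\xi),
\end{equation*}
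and the right-hand side is an even function of $t$. Consequently
\begin{equation*}
G_r(p,q)=\tfrac12\int_\sigma^\infty\de t\,m_r(t)-\tfrac12\int_{-\infty}^\sigma\de t\,m_r(t)
=-\int_0^\sigma\de t\,m_r(t).
\end{equation*}

(iii) We have $|m_r(t)|\leq\|\xi\|^2$, and $m_r(t)\to\<U_p\xi,U_q\xi\>$ because $F_r\to1$ strongly.
So $|G_r(p,q)|\leq|\sigma|\,\|\xi\|^2$ and $G_r(p,q)\to-\sigma\<U_p\xi,U_q\xi\>$. Dominated
convergence in \eqref{double} gives
\begin{equation*}
\lim_{r\to\infty}I_r(\varphi)=-\re\Big\langle\varphi,\int\de q\,qf(q)U_q\xi\Big\rangle
=-\re\int\de\lambda\,\overline{\varphi_j(\lambda)}\,i\varphi_j'(\lambda).
\end{equation*}
An integration by parts shows that the last integral is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm abstract}]
By Lemmas \ref{lem reduction} and \ref{lem components}.(a), $\tau_r(\varphi)$ exists. By Lemma
\ref{lem reduction} and Proposition \ref{prop free},
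\begin{equation*}
\lim_{r\to\infty}\tau_r(\varphi)=-i\int\de\lambda\,\big[\<(S\varphi)(\lambda),(S\varphi)'(\lambda)\>
-\<\varphi(\lambda),\varphi'(\lambda)\>\big],
\end{equation*}
which is finite. Now let $J$ be as in the statement. The integrand vanishes almost everywhere
outside $J$. On $J\setminus\T$ we have
$(S\varphi)'(\lambda)=S'(\lambda)\varphi(\lambda)+S(\lambda)\varphi'(\lambda)$. Since $S(\lambda)$
is unitary, the integrand there equals $\<\varphi(\lambda),S(\lambda)^*S'(\lambda)\varphi(\lambda)\>$.
\end{proof}

\section{Existence of time delay: the short-range case}\label{sec short}

\subsection{The Lippmann-Schwinger equation in waveguides}

From now on $V$ is as in Theorem \ref{thm short}. Since $V$ is $H_0$-compact, $H$ is selfadjoint on
$\dom(H_0)$. We factorize the potential as
\begin{equation*}
V=\rho v,\qquad\rho:=\<x\>^{-\kappa/2},\qquad v:=\<x\>^{\kappa/2}V.
\end{equation*}
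The operator $v:\dom(H_0)\to\H$ is compact, because $F_rv$ is compact and
$(1-F_r)v=(1-F_r)\rho\,\<x\>^\kappa V$ tends to $0$ in norm. As $\kappa>4$, we can fix
$\theta\in(1/2,1)$ with $1+\theta<(\kappa-1)/2$. Then $\<x\>^{1+\theta}\rho\in\H^2(\R)$, so
$\<x\>^{1+\theta}\rho\,\omega_\alpha\in\dom(H_0)$. Applying $\<x\>^\kappa V$ to this vector, we see
that
\begin{equation}\label{weights}
\<x\>^{1+\theta}\rho\,\omega_\alpha\in\H\qquad\text{and}\qquad\<x\>^{1+\theta}v\,\omega_\alpha\in\H.
\end{equation}

We call a function from an open subset of $\R$ to a Banach space \emph{regular} if it is
differentiable in norm and its derivative is locally H\"older continuous of exponent $\theta$.
Regularity is preserved by products and by smooth changes of variable. It is also preserved by
inversion of invertible operators, since $(A^{-1})'=-A^{-1}A'A^{-1}$. Two more elementary facts are
proved in the appendix.

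\begin{Lemma}\label{lem regular}
\begin{enumerate}
\item[(a)] Let $h$ and $\zeta$ be measurable functions on a measure space $X$, with $\zeta$ real and
$\<\zeta\>^{1+\theta}h\in\ltwo(X)$. Then $\R\ni k\mapsto\e^{ik\zeta}h\in\ltwo(X)$ is regular.
\item[(b)] A regular, compactly supported function from $\R$ to a Hilbert space $\K$ belongs to
$\H^s(\R;\K)$ for all $s<1+\theta$. In particular it satisfies \eqref{moment}.
\end{enumerate}
\end{Lemma}

By \eqref{weights} and Lemma \ref{lem regular}.(a), the $\H$-valued functions $\rho e_j(\,\cdot\,)$
and $ve_j(\,\cdot\,)$ are regular on $(\nu_j,\infty)$.

For $\im z>0$, let $R_0(z):=(H_0-z)^{-1}$, $R(z):=(H-z)^{-1}$ and $K(z):=vR_0(z)\rho$. The operator
$K(z)$ is compact in $\H$, and the identities $R_0-R=R_0VR=RVR_0$ give
\begin{equation}\label{inverse}
1-vR(z)\rho=[1+K(z)]^{-1}.
\end{equation}
Part (b) of the next lemma is a one-dimensional form of an argument of Agmon \cite{Agm75}.

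\begin{Lemma}\label{lem K}
\begin{enumerate}
\item[(a)] $K$ extends, continuously in norm, from the upper half-plane to
$(\nu_1,\infty)\setminus\T$. The boundary values $K(\lambda)$ are compact and regular in $\lambda$.
\item[(b)] For $\lambda\in(\nu_1,\infty)\setminus\T$, the operator $1+K(\lambda)$ is invertible if
and only if $\lambda\notin\sigma_{\rm p}(H)$.
\item[(c)] $\Lambda$ is open and $\E$ is dense in $\H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Consider a nonempty interval $(\nu_N,\nu_{N+1})$. Let $R_\perp(z)$ be the part of $R_0(z)$ that
acts on the modes $\alpha>N$. It is analytic on $\C\setminus[\nu_{N+1},\infty)$ as a bounded
operator from $\H$ to $\dom(H_0)$, so $vR_\perp(z)\rho$ is analytic there too. The rest of $K(z)$ is
the integral operator with kernel
\begin{equation*}
\sum_{\alpha\leq N}\frac i{2k_\alpha}\,(v\omega_\alpha)(x',x)\,\e^{ik_\alpha|x-y|}\,
(\rho\omega_\alpha)(y',y),\qquad k_\alpha=\sqrt{z-\nu_\alpha},\quad\re k_\alpha>0,\quad\im k_\alpha\geq0.
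\end{equation*}
By \eqref{weights} and dominated convergence, this kernel is continuous in
$\ltwo(\Omega\times\Omega)$ up to $(\nu_N,\nu_{N+1})$. It is regular on that interval by Lemma
\ref{lem regular}.(a) with $\zeta=|x-y|$, since $\<x-y\>\leq2\<x\>\<y\>$. The $\ltwo$ norm of a
kernel dominates the operator norm, and norm limits of compact operators are compact.

(b) Let $\lambda\in(\nu_N,\nu_{N+1})$ and suppose that $1+K(\lambda)$ is not invertible. By the
Fredholm alternative, $K(\lambda)h=-h$ for some $h\neq0$. Put $f:=\rho h$, so that
$\<y\>f^\alpha\in\lone(\R)$, and define
\begin{equation*}
\psi:=R_\perp(\lambda)f+\sum_{\alpha\leq N}\omega_\alpha\psi^\alpha,\qquad
\psi^\alpha(x):=\frac i{2k_\alpha}\int_\R\de y\,\e^{ik_\alpha|x-y|}f^\alpha(y).
\end{equation*}
Then $v\psi=K(\lambda)h=-h$, whence $\psi\neq0$ and $f=-V\psi$. The function
$\overline f\psi=-V|\psi|^2$ is real, and it is integrable because $\rho\psi\in\H$. Since
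$R_\perp(\lambda)$ is selfadjoint, we obtain
\begin{align*}
0=\im\int_\Omega\overline f\psi
&=\sum_{\alpha\leq N}\iint\de x\,\de y\,\overline{f^\alpha(x)}\,
\frac{\cos k_\alpha(x-y)}{2k_\alpha}\,f^\alpha(y)\\
&=\sum_{\alpha\leq N}\frac{|\widehat{f^\alpha}(k_\alpha)|^2+|\widehat{f^\alpha}(-k_\alpha)|^2}{4k_\alpha}\,.
\end{align*}
Thus $\widehat{f^\alpha}(\pm k_\alpha)=0$. For $\pm x>0$ we may therefore subtract
$\e^{\pm ik_\alpha(x-y)}$ from the exponential in the definition of $\psi^\alpha(x)$, and this gives
\begin{equation*}
|\psi^\alpha(x)|\leq k_\alpha^{-1}\int_{|y|\geq|x|}\de y\,|f^\alpha(y)|\leq{\rm Const.}\,\<x\>^{-1}.
\end{equation*}
So $\psi^\alpha\in\ltwo(\R)$, and the equation $-(\psi^\alpha)''=k_\alpha^2\psi^\alpha+f^\alpha$
shows that $\psi^\alpha\in\H^2(\R)$. Hence $\psi\in\dom(H_0)$ and $(H_0-\lambda)\psi=f=-V\psi$, so
that $\lambda\in\sigma_{\rm p}(H)$.

Conversely, let $H\psi=\lambda\psi$ with $\psi\neq0$. Since $H_0$ has no eigenvalues, $v\psi\neq0$
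and $\varepsilon R_0(\lambda+i\varepsilon)\psi\to0$ in $\dom(H_0)$ as $\varepsilon\searrow0$. The
identity $[1+K(\lambda+i\varepsilon)]v\psi=-i\varepsilon vR_0(\lambda+i\varepsilon)\psi$ then yields
$[1+K(\lambda)]v\psi=0$.

(c) By (a) and (b), $\Lambda$ is open. Its complement in $(\nu_1,\infty)$ is countable, so $\E$ is
dense.
\end{proof}

For $\varphi\in\E$ we can now solve the Lippmann-Schwinger equation. Define, for
$\lambda\in\Lambda$,
\begin{equation*}
b(\lambda):=\sum_{\nu_j<\lambda}\varphi_j(\lambda)\,ve_j(\lambda),\qquad
g(\lambda):=[1+K(\lambda)]^{-1}b(\lambda),
\end{equation*}
and extend both functions by zero. They are regular $\H$-valued functions with compact support in
$\Lambda$, so both satisfy \eqref{moment}.

\begin{Proposition}\label{prop decay}
The wave operators $W^\pm$ exist. If $\varphi\in\E$ and $u(t):=\e^{-itH}W^-\varphi$, then
$vu(t)=\widehat g(t)$ for all $t$. In particular,
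\begin{equation}\label{decay}
\int_\R\de t\,\<t\>\,\|Vu(t)\|<\infty.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{transform}, $vU_t\varphi=\widehat b(t)$. So the derivative $i\e^{itH}\rho\,\widehat b(t)$
of $\e^{itH}U_t\varphi$ is integrable, and $W^\pm\varphi$ exist (Cook's argument). Since $\E$ is
dense, $W^\pm$ exist. In the same way,
\begin{equation*}
u(t)=\lim_{p\to\infty}\e^{-ipH}U_{t-p}\varphi
=U_t\varphi-i\int_0^\infty\de p\,\e^{-ipH}\rho\,\widehat b(t-p).
\end{equation*}
Let $u_\varepsilon(t)$ be the right-hand side with a factor $\e^{-\varepsilon p}$ inserted in the
integral. Then $u_\varepsilon(t)\to u(t)$ as $\varepsilon\searrow0$. Since
$i\int_0^\infty\de p\,\e^{-ip(H-z)}=R(z)$ for $\im z>0$, Fubini's theorem gives
\begin{equation*}
u_\varepsilon(t)=U_t\varphi-\int\de\lambda\,\e^{-it\lambda}R(\lambda+i\varepsilon)\rho\,b(\lambda).
\end{equation*}
The last integral converges in $\dom(H_0)$. Applying $v$ and using \eqref{inverse}, we get
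\begin{equation*}
vu_\varepsilon(t)=\int\de\lambda\,\e^{-it\lambda}[1+K(\lambda+i\varepsilon)]^{-1}b(\lambda).
\end{equation*}
By Lemma \ref{lem K} the inverses converge uniformly on the support of $b$, so
$vu_\varepsilon(t)\to\widehat g(t)$. Multiplication by $v$ on its maximal domain is a closed
operator, and therefore $vu(t)=\widehat g(t)$. Finally $\|Vu(t)\|\leq\|\widehat g(t)\|$, which gives
\eqref{decay}.
\end{proof}

\subsection{Existence theorem}

It remains to read off the hypotheses of Theorem \ref{thm abstract} from Proposition
\ref{prop decay}.

\begin{proof}[Proof of Theorem \ref{thm short}]
We already know that $\Lambda$ is open, that $\E$ is dense and that $W^\pm$ exist. Let
$\varphi\in\E$, and let $u$ and $g$ be as above.

(i) The intertwining relation gives $u(t)\in\dom(H)=\dom(H_0)$. The function $U_{-t}u(t)$ has
derivative $-iU_{-t}Vu(t)$ and tends to $\varphi$ as $t\to-\infty$. By \eqref{decay}, it converges
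as $t\to+\infty$ to
\begin{equation}\label{out}
\varphi_+:=\varphi-i\int_\R\de t\,U_{-t}\,\rho\,\widehat g(t).
\end{equation}
This means that $W^-\varphi=W^+\varphi_+$. The ranges of $W^\pm$ are closed, so
$\Ran W^-\subset\Ran W^+$. Complex conjugation commutes with $H_0$ and $H$, hence exchanges $W^+$
and $W^-$, and the opposite inclusion follows. Thus $S$ is unitary and $S\varphi=\varphi_+$.

(ii) Integrating the same derivative from either end, we find
\begin{equation*}
\|u(t)-U_t\varphi\|\leq\int_{-\infty}^t\de p\,\|Vu(p)\|,\qquad
\|u(t)-U_tS\varphi\|\leq\int_t^\infty\de p\,\|Vu(p)\|.
\end{equation*}
So the left-hand side of \eqref{L1} is at most $\int_\R\de p\,|p|\,\|Vu(p)\|$, which is finite by
\eqref{decay}.

(iii) By \eqref{transform}, $(\rho h)_j(\lambda)=\<\rho e_j(\lambda),h\>$ for $h\in\H$. Taking
components in \eqref{out} and inverting the Fourier transform, we obtain for almost every
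$\lambda>\nu_j$
\begin{equation*}
(S\varphi)_j(\lambda)=\varphi_j(\lambda)-i\int_\R\de t\,\e^{it\lambda}\<\rho e_j(\lambda),\widehat g(t)\>
=\varphi_j(\lambda)-2\pi i\,\<\rho e_j(\lambda),g(\lambda)\>.
\end{equation*}
As $\varphi\in\E$ is arbitrary, the $S$-matrix is given on $\Lambda$ by
\begin{equation*}
S(\lambda)_{jl}=\delta_{jl}-2\pi i\,\big\langle\rho e_j(\lambda),[1+K(\lambda)]^{-1}ve_l(\lambda)\big\rangle.
\end{equation*}
It is therefore regular, and in particular continuously differentiable, on $\Lambda$.

(iv) The components of $\varphi$ and $S\varphi$ are now known to be regular and supported in a
compact subset of $\Lambda$. By Lemmas \ref{lem regular}.(b) and \ref{lem components}.(b), both
vectors lie in $\D_s$ for $3/2<s<1+\theta$. Theorem \ref{thm abstract}, with $J=\Lambda$, completes
the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem regular}]
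(a) By dominated convergence, the derivative exists in $\ltwo(X)$ and equals $i\zeta\e^{ik\zeta}h$.
It is H\"older continuous because $|\e^{ik\zeta}-\e^{ik'\zeta}|\leq2|k-k'|^\theta|\zeta|^\theta$.

(b) This is the argument behind Bernstein's theorem on absolutely convergent Fourier series. Let $g$
be the function. Since $g'$ is H\"older continuous with compact support, Plancherel's theorem gives
for all $\eta>0$
\begin{equation*}
\int_\R\de t\,|\e^{it\eta}-1|^2\,t^2\,\|\widehat g(t)\|^2
=2\pi\int_\R\de\lambda\,\|g'(\lambda+\eta)-g'(\lambda)\|^2\leq{\rm Const.}\,\min\{\eta^{2\theta},1\}.
\end{equation*}
Take $0<\gamma<\theta$, multiply by $\eta^{-1-2\gamma}$ and integrate over $\eta>0$. The right-hand
side has a finite integral. By scaling, the left-hand side becomes a positive multiple of
$\int\de t\,|t|^{2+2\gamma}\|\widehat g(t)\|^2$. Hence $g\in\H^{1+\gamma}(\R;\K)$. As $\theta>1/2$,
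we may choose $\gamma>1/2$, and \eqref{moment} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm75} S.~Agmon, Spectral properties of Schr\"odinger operators and scattering theory,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{2} (1975), 151--218.

\bibitem{AC87} W.~O. Amrein and M.~B. Cibils, Global and Eisenbud-Wigner time delay in scattering
theory, \emph{Helv. Phys. Acta} \textbf{60} (1987), 481--500.

\bibitem{AJ07} W.~O. Amrein and Ph. Jacquet, Time delay for one-dimensional quantum systems with
steplike potentials, arXiv:quant-ph/0610198.

\bibitem{AJS} W.~O. Amrein, J.~M. Jauch and K.~B. Sinha, \emph{Scattering theory in quantum
mechanics}, Benjamin, Reading, 1977.

\bibitem{BO79} D.~Boll\'e and T.~A. Osborn, Time delay in $N$-body scattering,
\emph{J. Math. Phys.} \textbf{20} (1979), 1121--1134.

\bibitem{GT07} C.~G\'erard and R.~Tiedra de Aldecoa, Generalized definition of time delay in
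scattering theory, arXiv:math-ph/0609044.

\bibitem{Kur73} S.~T. Kuroda, Scattering theory for differential operators. I. Operator theory,
\emph{J. Math. Soc. Japan} \textbf{25} (1973), 75--104.

\bibitem{Mar76} Ph.~A. Martin, On the time-delay of simple scattering systems,
\emph{Commun. Math. Phys.} \textbf{47} (1976), 221--227.

\bibitem{Mar81} Ph.~A. Martin, Time delay of quantum scattering processes,
\emph{Acta Phys. Austriaca Suppl.} \textbf{23} (1981), 157--208.

\bibitem{RT09} S.~Richard and R.~Tiedra de Aldecoa, On a new formula relating localisation operators
to time operators, arXiv:0908.2826.

\bibitem{RT10} S.~Richard and R.~Tiedra de Aldecoa, Time delay is a common feature of quantum
scattering theory, arXiv:1008.3433.

\bibitem{RT11} S.~Richard and R.~Tiedra de Aldecoa, Spectral analysis and time-dependent scattering
theory on manifolds with asymptotically cylindrical ends, arXiv:1108.5018.

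\bibitem{Smi60} F.~T. Smith, Lifetime matrix in collision theory, \emph{Phys. Rev.} \textbf{118}
(1960), 349--356.

\bibitem{Tie06} R.~Tiedra de Aldecoa, Time delay and short-range scattering in quantum waveguides,
\emph{Ann. Henri Poincar\'e} \textbf{7} (2006), 105--124; arXiv:math-ph/0504037.

\bibitem{Tie09} R.~Tiedra de Aldecoa, Time delay for dispersive systems in quantum scattering theory,
arXiv:0810.1032.

\end{thebibliography}

\end{document}
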